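# Simple algebras of higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple Kumjian–Pask algebra over any field is either stably finite or purely infinite, and that the C\*-algebra of the same higher-rank graph falls on the same side. For a row-finite graph without sources, the side is decided by the existence of a graph trace. We also prove that every simple higher-rank graph C\*-algebra is either elementary or $\mathcal Z$-stable, and so is covered by the Elliott classification. The key step is that the type semigroup of every higher-rank graph is almost unperforated. The results hold for every second countable Hausdorff ample groupoid having a $\mathbb Z^k$-grading with AF kernel.

*Keywords:* Leavitt path algebra; Kumjian–Pask algebra; purely infinite; type semigroup; $\mathcal Z$-stability

## Introduction

Fix a field $K$. In [1], Abrams and Aranda Pino attached to each row-finite graph its Leavitt path algebra and determined which graphs give simple algebras. They then asked what the simple algebras look like. The answer [2, 3] is a dichotomy: each is locally matricial or purely infinite, just as for graph C\*-algebras [23].

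The higher-rank graphs of Kumjian and Pask [22] also have C\*-algebras $C^*(\Lambda)$, and their Leavitt-type algebras $\mathrm{KP}_K(\Lambda)$ were introduced in [6]. The simplicity theorem carries over, but the dichotomy in its original form does not [6]. The expected replacement is that every simple algebra of a higher-rank graph is *stably finite* or purely infinite. This is not automatic. It fails for general simple nuclear C\*-algebras [31], and minimal ample groupoids need not have comparison [7].

Three kinds of partial result are known. Evans and Sims [18] obtained infinite projections from generalised cycles. Clark, an Huef and Sims [13] showed that a cofinal graph has a stably finite C\*-algebra exactly when it carries a faithful graph trace. Pask, Sierakowski and Sims [27], Rainone and Sims [29], and Bönicke and Li [8] proved the C\*-dichotomy *assuming* that the type semigroup is almost unperforated. To our knowledge, both this assumption and the dichotomy have remained open.

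In Theorem 2.5 we show that the assumption always holds, whether or not the algebra is simple. Our main result, Theorem 4.4, gives the dichotomy for the algebra and the C\*-algebra together. It also shows that, in the simple case, the monoid of finitely generated projective modules is almost unperforated, and that the C\*-algebra, unless elementary, absorbs the Jiang–Su algebra $\mathcal Z$. For this class we thereby obtain the converse of the theorem of [10] that pure infiniteness passes from a simple Steinberg algebra to its C\*-algebra. The algebraic Kirchberg–Phillips question is not addressed here.

Several of the tools are borrowed. The removal of short augmenting paths is the Hopcroft–Karp argument, used in a Borel setting in [17]. Downarowicz and Zhang [16] combined such an argument with subexponential growth of orbits to prove comparison for group actions; see also [25]. Our orbits may grow exponentially, and Proposition 2.1 lets us use the growth of the grading group instead. The route from tilings to $\mathcal Z$-stability follows [20, 21, 24], but we do not require the isotropy to be negligible.

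We use the following conventions. A **groupoid** $G$ is nonempty, second countable, Hausdorff and ample, with unit space $G^0$. A **bisection** is always compact and open. For a bisection $B$ and a unit $x$, the set $Bx$ of arrows of $B$ with source $x$ has at most one element, whose range is written $B\cdot x$. The **Steinberg algebra** $A_K(G)$ is spanned by the characteristic functions of bisections, and we identify a bisection with its characteristic function. The groupoid is **minimal** if every orbit is dense, and **effective** if the interior of the isotropy is $G^0$. These two conditions together are equivalent to simplicity of $A_K(G)$ and, for amenable $G$, to simplicity of $C^*(G)$ [9, 32]. An **invariant measure** is a nonzero Radon measure $\mu$ on $G^0$ with $\mu(s(B))=\mu(r(B))$ for every bisection $B$.

## 1. Graded groupoids

We first isolate the property of higher-rank graphs that we use.

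**1.1. Definition.** A principal groupoid is **locally finite** (or AF) if each compact subset generates an equivalence relation whose classes have bounded size. A **$k$-groupoid** is a groupoid $G$ with a continuous homomorphism $c:G\to\mathbb Z^k$, the **degree**, whose kernel is principal and locally finite.

In a locally finite principal groupoid, every compact set lies in a compact open subgroupoid. Such a subgroupoid is a finite disjoint union of groupoids $V\times\{1,\dots,d\}^2$ with $V$ compact open.

**1.2. Examples.**

(i) A **$k$-graph** is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that each decomposition $d(\lambda)=p+q$ comes from a unique factorisation of $\lambda$. Suppose $\Lambda$ is row-finite without sources. The shifts $\sigma^p$ act on its space of infinite paths, and
$$G_\Lambda=\{(x,p-q,y):\sigma^px=\sigma^qy\}$$
is graded by the middle coordinate. The kernel is the directed union of the open relations $\sigma^px=\sigma^py$, each of which has bounded classes over any compact set. So $G_\Lambda$ is a $k$-groupoid. Its algebras are $\mathrm{KP}_K(\Lambda)$ and $C^*(\Lambda)$ [14, 22].

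(ii) The same holds for the boundary path groupoid of any finitely aligned $k$-graph [14, 19]; local finiteness of the kernel follows from [28, Lemma 3.2]. For $k=1$ this gives the Leavitt path algebras of all countable graphs.

(iii) The formula in (i) defines a $k$-groupoid for any $k$ commuting local homeomorphisms of the Cantor set.

From now on $G$ is a $k$-groupoid. So are its restrictions $G|_V$ to nonempty compact open sets, and its product $G^s=G\times(\mathbb N\times\mathbb N)$ with the full equivalence relation on $\mathbb N$.

**1.3. Lemma.** *(a) $G$ is amenable.*

*(b) Let $B,B'$ be bisections of the same constant degree. If $B\cdot x=B'\cdot x$, then $By=B'y$ for all $y$ near $x$.*

**Proof:** The kernel of $c$ and the group $\mathbb Z^k$ are amenable, so (a) follows from [30]. In (b), $(B'x)^{-1}(Bx)$ is an isotropy arrow in the kernel, hence a unit. Thus $x$ lies in the open set $s(B\cap B')$. ∎

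Let $\widetilde G=G\times\mathbb Z^k$ be the skew product, in which $(\gamma,n)$ goes from $(s(\gamma),n)$ to $(r(\gamma),n+c(\gamma))$. Translations of $\mathbb Z^k$ act on it by automorphisms.

**1.4. Lemma.** *$\widetilde G$ is principal and locally finite.*

**Proof:** The restriction of $\widetilde G$ to each level $G^0\times\{n\}$ is $\ker c$. Hence $\widetilde G$ is principal. A compact set meets finitely many levels, so by induction it suffices to pass local finiteness from two disjoint clopen sets of units $W,W'$ to their union.

Let $C=C^{-1}$ be compact and contain $s(C)$, and view it as a graph of bounded degree on $W\cup W'$. The components of its restriction to $W'$ have at most $d$ points, for some $d$. If a component of the whole graph meets $W$, its points in $W$ form one class of the relation generated by the compact set $WC^{d+1}W$. Their number is therefore bounded. Every other point of the component is within distance $d$ of one of them. ∎

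**1.5. Definition.** Let $f,g\in C_c(G^0,\mathbb N)$. We write $f\precsim g$ if there are bisections $B_1,\dots,B_t$ with
$$\sum_i s(B_i)=f,\qquad \sum_i r(B_i)\le g .$$
We write $f\precsim_R g$ if in addition $|c|\le R$ on every $B_i$, where $|\cdot|$ is the maximum norm. The **type semigroup** $S(G)$ is obtained by identifying $\sum s(B_i)$ with $\sum r(B_i)$; its algebraic preorder is $\precsim$. A preordered monoid is **almost unperforated** if $(m+1)x\le my$ for some $m\geq 1$ implies $x\le y$.

**1.6. Lemma.** *(a) The relation $\precsim_R$ is additive, and $f\precsim_R g\precsim_{R'}h$ implies $f\precsim_{R+R'}h$.*

*(b) If $X$ is compact open and $aX\precsim g+h$, then $X=X'\sqcup X''$ with $aX'\precsim g$ and $X''\precsim h$.*

*(c) If $W,Y$ are compact open and $W\precsim mY$, then some compact open $Y'\subseteq Y$ satisfies $Y'\precsim W\precsim mY'$.*

**Proof:** Additivity is clear. Put $\hat f=\{(x,i):0\le i<f(x)\}$. By stacking the $B_i$, we see that $f\precsim_Rg$ exactly when a single bisection of $G^s$, with $|c|\le R$, has source $\hat f$ and range inside $\hat g$. Composing such bisections gives (a).

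For (b), we have a bisection taking $a$ copies of $X$ into the disjoint union of $\hat g$ and a copy of $\hat h$. Let $X''$ consist of the points having some copy that lands in the second part, and use the first such copy.

For (c), let $Y'$ be the union of the ranges of the bisections that witness $W\precsim mY$. ∎

## 2. Augmenting paths

In this section we prove that $S(G)$ is almost unperforated. We first show that multiplicities can be removed when their ratio is polynomially large in the degrees involved.

**2.1. Proposition.** *Let $b=(2R+1)^k$, and let $a,a'$ be positive integers with $a\ge b^2a'$. If $af\precsim_R a'g$, then $f\precsim g$.*

**Proof:** Write $f^{(n)}$ for the copy of $f$ on level $n$ of $\widetilde G$, and $\varphi(O)$ for the sum of a function $\varphi$ over a finite set $O$. Inside a compact open principal groupoid, $\varphi\precsim\psi$ holds exactly when $\varphi(O)\le\psi(O)$ for every class $O$, and these sums are locally constant.

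The hypothesis gives $af^{(0)}\precsim a'\sum_{|n|\le R}g^{(n)}$ in $\widetilde G$. By Lemma 1.4 this holds in a compact open subgroupoid whose unit space contains all the supports. There are $b$ values of $n$, so for each class $O$ some $n$ satisfies $bf^{(0)}(O)\le g^{(n)}(O)$. Choosing the first such $n$ in a fixed order, we obtain a decomposition
$$f=\sum_{|n|\le R}f_n,\qquad bf_n^{(0)}\precsim g^{(n)} .$$

Translation by $-n$ gives $bf_n^{(-n)}\precsim g^{(0)}$. All $b$ of these relations hold in a second compact open subgroupoid. On each of its classes $O'$ we have $f_n^{(-n)}(O')\le g^{(0)}(O')/b$. Summing over $n$ yields $\sum_nf_n^{(-n)}\precsim g^{(0)}$. Forgetting the levels, we get $f\precsim g$. ∎

**2.2. Definitions.** Let $X,Y\subseteq G^0$ and $E\subseteq YGX$ be compact open, with $|c|\le R$ on $E$. A **matching** is a bisection $M\subseteq E$. The points of $X\setminus s(M)$ and of $Y\setminus r(M)$ are **free**.

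Form a directed graph on the formal disjoint union of $X$ and $Y$ as follows. Each $\gamma\in E\setminus M$ is an arc from $s(\gamma)\in X$ to $r(\gamma)\in Y$, and each $\gamma\in M$ is an arc in the opposite direction. An **augmenting path** is a directed walk from a free point of $X$ to a free point of $Y$.

**2.3. Lemma.** *Given a matching $M_0$ and $j\ge1$, there is a matching $M$ with no augmenting path of length less than $2j$, such that $s(M)\supseteq s(M_0)$, $r(M)\supseteq r(M_0)$ and*
$$r(M)\setminus r(M_0)\precsim_{2jR}X\setminus s(M_0).$$

**Proof:** Suppose the current matching has no augmenting path shorter than $\ell$, where $\ell$ is odd. We remove those of length $\ell$. Let $\delta(v)$ be the minimum of $\ell$ and the distance to $v$ from the free points of $X$. Then:

$(*)$ $\delta$ is $0$ on free points of $X$, is $\ell$ on free points of $Y$, and rises by at most $1$ along each arc.

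We keep $\delta$ fixed. While $(*)$ holds, there is no augmenting path shorter than $\ell$, and $\delta$ rises by exactly $1$ at each step of one of length $\ell$.

Partition $E$ into bisections $E_1,\dots,E_d$. For a word $w\in\{1,\dots,d\}^\ell$, consider all augmenting paths of length $\ell$ whose $i$-th arc lies in $E_{w_i}$. Because of $\delta$, none repeats a point, and two of them can meet only at the same position. If they do, they coincide, since the $E_i$ are bisections. Their arcs form a compact open set, and reversing these arcs gives a new matching.

The free sets shrink and the reversed arcs lower $\delta$, so $(*)$ persists. An augmenting path of length $\ell$ for the new matching uses no reversed arc, so it was already augmenting. Hence none remains once each word has been treated.

Do this for $\ell=1,3,\dots,2j-1$. Each newly matched point of $Y$ is joined, by the path that was reversed, to its own point of $X\setminus s(M_0)$. The products of the arrows along these paths form a bisection with $|c|\le2jR$. ∎

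**2.4. Lemma.** *Suppose that $(m+1)X\precsim mY$ is witnessed by bisections contained in $E$. If $M$ has no augmenting path of length less than $2j$, then*
$$(m+1)^j\,(X\setminus s(M))\precsim_{2jR}m^jX .$$

**Proof:** Let $X_i$ be the set of points of $X$ at distance at most $2i$ from $X_0=X\setminus s(M)$, and put $Y_i=r(EX_i)$. These sets are compact open. For $i<j$, every point of $Y_i$ is matched, and its partner lies in $X_{i+1}$. Therefore
$$(m+1)X_i\precsim_RmY_i\precsim_RmX_{i+1}.$$
Combining these $j$ relations gives the result. ∎

The unmatched set is thus exponentially small, while the degrees grow linearly. It remains to reserve some room in which Proposition 2.1 can place it.

**2.5. Theorem.** *The type semigroup of every $k$-groupoid is almost unperforated.*

**Proof:** Since $S(G^s)=S(G)$, we may replace $G$ by $G^s$. Then each class is represented by a compact open set, which can be taken disjoint from any given compact set. Assume $(m+1)X\precsim mY$. We must show $X\precsim Y$.

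*Step 1: choosing the reserve.* Take $h\geq1$ with $(m+1)^h\ge(4m+2)m^h$. Lemmas 2.3 and 2.4 give a matching $M_1$ whose free sets $W_1\subseteq X$ and $F_1\subseteq Y$ satisfy
$$(4m+2)m^hW_1\precsim m^hX .$$

Since $Y\precsim X+F_1$, we have $(m+1)X\precsim mX+mF_1$. By induction, $(m+i)X\precsim mX+imF_1$ for all $i$. Take $i=(4m+1)m$. Lemma 1.6(b) gives $W_2\subseteq X$ with
$$(4m+2)mW_2\precsim mX,\qquad X\setminus W_2\precsim imF_1 .$$
Put $W=W_1\cup W_2$ and $t=2m^h$. Then $(2m+1)tW\precsim tX$.

By Lemma 1.6(c), choose $Y'\subseteq Y$ with $Y'\precsim W\precsim mY'$. Let $B$ be a bisection with range $Y'$ whose source $Z$ is disjoint from $X$, and put $X^+=X\cup Z$. Then
$$(2m+1)tX^+\precsim(2m+2)tX\precsim2mtY .$$
With $p=2mt$, this gives
$$(p+1)X^+\precsim pY.\tag{1}$$

Consider the bisection $M_0=B\cup(Y\setminus Y')M_1$. Its source contains $Z$. Its free sets are $W_1\cup s(Y'M_1)$ in $X^+$ and $F_0=F_1\setminus Y'$ in $Y$. Since $X^+\precsim Z+W_2+imF_1$, there is an integer $a$ with
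$$X^+\setminus s(M_0)\precsim(m+1)Z,\qquad X^+\precsim a(Z+F_0).\tag{2}$$

*Step 2: using it.* Let $E$ be the union of $M_0$ and the bisections witnessing (1). Let $R$ bound the degrees on $E$ and on the bisections witnessing (2). All these data are now fixed.

For any $j$, apply Lemma 2.3 to $M_0$. We get a matching $M$ with free sets $D\subseteq X^+$ and $F\subseteq F_0$. Since $Z$ stays matched, $D\subseteq X$. By Lemma 2.3 and (2),
$$F_0\setminus F\precsim_{(2j+1)R}(m+1)Z .$$
Combining this with Lemma 2.4 and (2), we obtain
$$(p+1)^jD\precsim_{(4j+2)R}a(m+2)\,p^j\,(Z+F).$$
For large $j$ we have
$$(p+1)^j\ge\big((8j+4)R+1\big)^{2k}\,a(m+2)\,p^j ,$$
and then Proposition 2.1 gives $D\precsim Z+F$. Hence
$$X\precsim(X\setminus D)+Z+F=s(M)+F\precsim r(M)+F=Y.\qquad∎$$

**2.6. Corollary.** *Let $G$ be minimal and let $f,g\in C_c(G^0,\mathbb N)$ with $g\ne0$. If $\mu(f)<\mu(g)$ for every invariant measure $\mu$, then $f\precsim g$. This includes the case in which there is no invariant measure.*

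**Proof:** We use [26, Proposition 2.1]. It says that, in a positively ordered monoid, $(m+1)x\le my$ holds for some $m$ provided that $x$ is below a multiple of $y$ and that $\nu(x)<1$ for every additive monotone map $\nu$ to $[0,\infty]$ with $\nu(y)=1$.

By minimality, every element of $S(G)$ is below a multiple of $g$. So each such $\nu$ is finite, and its values on compact open sets extend to an invariant measure. Thus $(m+1)f\precsim mg$ for some $m$, and Theorem 2.5 applies. ∎

## 3. Matrix units

In this section $G$ is minimal, and $G^0$ is compact with no isolated points. In particular all orbits are infinite. Let $\mathcal M$ be the compact set of invariant probability measures.

Fix $n\ge1$ and a finite set $\mathcal B$ of bisections of constant degree, closed under inverses. The points $B\cdot x$ with $B\in\mathcal B$ are the **neighbours** of $x$. We construct $n\times n$ matrix units that commute with $\mathcal B$ outside a uniformly small set.

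**3.1. Definitions.** A **system of matrix units** is a family of bisections $P_{ab}$, $1\le a,b\le n$, with $P_{ab}^{-1}=P_{ba}$ and $P_{ab}P_{b'a'}=\delta_{bb'}P_{aa'}$. Its **support** is $\bigcup_aP_{aa}\subseteq G^0$. A point $x$ of the support is **good** for $\mathcal B$ if
$$BP_{ab}x=P_{ab}Bx\quad\text{for all }a,b\text{ and all }B\in\mathcal B .$$
All other points of $G^0$ are **bad**.

The good points form a clopen set. Taking $a=b$ shows that the neighbours of a good point of $P_{bb}$ lie in $P_{bb}$. If $x\in P_{bb}$ is good, then so is $P_{ab}\cdot x$, by the matrix unit relations.

**3.2. Definitions.** Let $\varepsilon>0$. An **$\varepsilon$-pattern** consists of:

- a finite nonempty set $I$, a subset $I_0$ with $|I_0|\ge(1-\varepsilon)|I|$, and a partial map $\theta:I_0\times\mathcal B\to I$;
- bisections $Q_{a,i}$ of constant degree, for $1\le a\le n$ and $i\in I$, with a common source and pairwise disjoint ranges, such that $c(Q_{a,i})-c(Q_{a,i'})$ does not depend on $a$.

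Let $Y\subseteq G^0$. A point $x$ of the common source is a **base point** of the pattern in $Y$ if all the points $x_{a,i}=Q_{a,i}\cdot x$ lie in $Y$, and the following hold for all $a$, all $i\in I_0$ and all $B\in\mathcal B$:

- if $\theta(i,B)=i'$, then $B\cdot x_{a,i}=x_{a,i'}$;
- if $\theta(i,B)$ is undefined, then $x_{a,i}\notin s(YBY)$.

There are only countably many patterns. If $Y$ is clopen, the base points of a given pattern form a compact set.

For a finite set $F\subseteq Y$, let $\partial_YF$ be the set of points of $F$ having a neighbour in $Y\setminus F$.

**3.3. Lemma.** *Let $Y$ be closed, with $\mu(Y)>0$ for some $\mu\in\mathcal M$. Then $Y$ contains a finite set $F$ with $|\partial_YF|<\varepsilon|F|$, and some $\varepsilon$-pattern has a base point in $Y$.*

**Proof:** The orbit relation of the amenable groupoid $G$ is $\mu$-amenable [4]. By the Connes–Feldman–Weiss theorem [15], off a null set it is an increasing union of Borel equivalence relations with finite classes. So there is such a relation $\mathcal R$ on $Y$ for which the points $x\in\partial_Y\mathcal R[x]$ have measure less than $\varepsilon\mu(Y)$. Averaging over classes shows that the $x$ with $|\partial_Y\mathcal R[x]|<\varepsilon|\mathcal R[x]|$ have positive measure. This proves the first claim.

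For each such $x$, there are bisections $Q_i$ ($i\in I$) of constant degree such that the points $Q_i\cdot x$ list $\mathcal R[x]$ without repetition. Let $I_0$ index the points outside $\partial_Y\mathcal R[x]$, and let $\theta$ record their neighbours in $Y$. There are countably many choices of $(Q_i,I_0,\theta)$, so one choice works on a Borel set of positive measure.

The orbits are infinite and $\mu$ is finite, so by recurrence some orbit meets this set infinitely often. Choose points $x_1,\dots,x_n$ of the set that lie in this orbit and in distinct $\mathcal R$-classes. Choose arrows $\eta_a$ from $x_1$ to $x_a$. Small bisections $Q_{a,i}$ around the arrows $(Q_ix_a)\eta_a$, with a common source, form a pattern with base point $x_1$. ∎

A base point may have isotropy that moves points arbitrarily close to it. The next lemma deals with this.

**3.4. Lemma.** *Let $Y$ be clopen, and let $C$ be the set of base points in $Y$ of an $\varepsilon$-pattern. There is a system of matrix units whose support $T$ lies in $Y$ and contains every $Q_{a,i}\cdot C$, such that for each $\mu\in\mathcal M$ the points of $T$ that are bad for $\{YBY:B\in\mathcal B\}$ have measure at most $2\varepsilon\mu(T)$.*

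**Proof:** If $C$ is empty, take the empty system. Otherwise, whenever $\theta(i,B)=i'$, consider the bisection
$$S_{a,i,B}=Q_{a,i'}^{-1}(YBY)Q_{a,i}.$$
It fixes $C$ pointwise, and its degree does not depend on $a$. By Lemma 1.3(b), $C$ has a clopen neighbourhood $W$ in the common source such that:

- every $Q_{a,i}\cdot W$ lies in $Y$;
- if $i\in I_0$ and $\theta(i,B)$ is undefined, then $Q_{a,i}\cdot W$ misses $s(YBY)$;
- if $\theta(i,B)$ is defined, then $S_{a,i,B}\,y=S_{1,i,B}\,y\neq\emptyset$ for all $y\in W$.

List the $S_{1,i,B}$ as $S_1,\dots,S_p$, and take an integer $L\ge p/\varepsilon$. Again by Lemma 1.3(b), there is a clopen neighbourhood $W_0\subseteq W$ of $C$ on which every product of at most $pL+1$ of the $S_l$ is defined, takes values in $W$, and does not depend on the order of its factors. Put
$$W'=\bigcup_{0\le e_1,\dots,e_p\le L}S_1^{e_1}\cdots S_p^{e_p}\cdot W_0 .$$

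Fix $l$, and let $A$ be the part of this union with $e_l=0$. For $0\le h\le L+1$, put
$$D_h=(S_l^h\cdot A)\setminus\bigcup_{j<h}S_l^j\cdot A .$$
Then $W'=D_0\sqcup\dots\sqcup D_L$ and $D_{h+1}\subseteq S_l\cdot D_h$. So $\mu(D_h)$ is nonincreasing in $h$, and
$$\mu\{y\in W':S_l\cdot y\notin W'\}=\mu(D_{L+1})\le\frac{\mu(W')}{L+1}.$$
Hence the set $W''$ of those $y\in W'$ with $S_l\cdot y\in W'$ for all $l$ has measure at least $(1-\varepsilon)\mu(W')$.

Define
$$P_{ab}=\bigcup_{i\in I}Q_{a,i}W'Q_{b,i}^{-1}.$$
This is a system of matrix units, with support $T=\bigsqcup_{a,i} Q_{a,i}\cdot W'$.

We claim that $x=Q_{b,i}\cdot y$ is good whenever $i\in I_0$ and $y\in W''$. If $\theta(i,B)$ is undefined, both sides of the required equations are empty. If $\theta(i,B)=i'$, then
$$(YBY)P_{ab}x=Q_{a,i'}\,(S_{1,i,B}\,y)\,Q_{b,i}^{-1}=P_{ab}(YBY)x ,$$
and both sides are empty when $P_{ab}$ is replaced by $P_{ab'}$ with $b'\ne b$. This proves the claim. These good points have measure at least $(1-2\varepsilon)\mu(T)$. ∎

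**3.5. Proposition.** *For every $\eta>0$ there is a system of matrix units whose set $N$ of bad points satisfies $\mu(N)<\eta$ for all $\mu\in\mathcal M$.*

**Proof:** Fix $\varepsilon>0$, and list the $\varepsilon$-patterns so that each occurs infinitely often. Put $Y_1=G^0$. Apply Lemma 3.4 to $Y_t$ and the $t$-th pattern to get a system with support $T_t$, and put $Y_{t+1}=Y_t\setminus T_t$.

Let $Y_\infty=\bigcap_t Y_t$. Suppose some pattern had a base point $x$ in $Y_\infty$. The points $x_{a,i}$ have finitely many neighbours, so $x$ is a base point in $Y_t$ for all large $t$. The points $x_{a,i}$ are then removed when that pattern next occurs, which is a contradiction. By Lemma 3.3, $\mu(Y_\infty)=0$ for all $\mu\in\mathcal M$. By Dini's theorem there is $q$ with $\mu(Y_{q+1})<\varepsilon$ for all $\mu\in\mathcal M$.

Let $(P_{ab})$ be the union of the first $q$ systems. Let $N'$ be the union, over $t\le q$, of the sets of points of $T_t$ that are bad for the $t$-th system and $\{Y_tBY_t\}$. Then $\mu(N')\le2\varepsilon$.

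A point $x\in T_t\setminus N'$ is good for $\mathcal B$ unless one of its $n$ translates $P_{ab}\cdot x$ has a neighbour $z$ outside $Y_t$. Such a $z$ lies in some $T_u$ with $u<t$ and has a neighbour in $Y_u\setminus T_u$. So $z\in N'$. Therefore
$$\mu(N)\le\varepsilon+2\varepsilon(1+n|\mathcal B|),$$
which is less than $\eta$ when $\varepsilon$ is small. ∎

## 4. The simple algebras

We now assemble the proof of the main result. For matrices $u,v$ over a ring, write $u\preceq v$ if $u=xvy$ for some matrices $x,y$, and write $n\cdot u$ for the direct sum of $n$ copies of $u$. Always $u+v\preceq u\oplus v$. On idempotents, $\preceq$ is the algebraic preorder of the monoid $\mathcal V$ of finitely generated projective modules. The relation $\precsim$ between sums of compact open sets implies $\preceq$ between the corresponding diagonal matrices.

A ring with local units is **stably finite** if no idempotent matrix is equivalent to a proper summand of itself. It is **purely infinite simple** if it is not a division ring and $b\preceq a$ for all elements $a,b$ with $a\ne0$.

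**4.1. Lemma.** *Let $G$ be effective. If $a$ is a nonzero element of $A_K(G)$, or a nonzero positive element of $C^*(G)$, then $V\preceq a$ for some nonempty compact open $V\subseteq G^0$. In the second case one can write $V=x^*ax$.*

**Proof:** Given a compact set $C\subseteq G\setminus G^0$, every nonempty open subset of $G^0$ contains a nonempty compact open $V$ with $VCV=\emptyset$ [9, Lemma 3.1].

In the first case, multiply $a$ by a bisection so that it is nonzero at some unit. Take $C=\operatorname{supp}a\setminus G^0$, and take $V$ inside a set where $a$ is a nonzero constant. Then $VaV$ is a nonzero multiple of $V$.

In the second case, let $\mathbb E$ be the faithful conditional expectation onto $C_0(G^0)$, and assume $\|\mathbb E(a)\|=1$. Choose $b\in A_{\mathbb C}(G)$ with $\|a-b\|<1/4$. Take $C=\operatorname{supp}b\setminus G^0$, and take $V$ inside the set where $\mathbb E(a)>3/4$. Then $\|VaV-V\mathbb E(a)\|<1/2$, so $VaV\ge V/4$. ∎

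In the next two propositions $G$ is minimal and effective, and $G^0$ is compact with no isolated points. For a nonempty clopen set $V$, minimality gives $G^0\precsim qV$ for some $q$, so that $\mu(V)\ge1/q$ for all $\mu\in\mathcal M$.

**4.2. Proposition.** *The monoid $\mathcal V(A_K(G))$ is almost unperforated.*

**Proof:** We first show that if $n\cdot e\preceq n\cdot f$, then $e\preceq f\oplus V$ for every nonempty clopen $V$. Write $n\cdot e=x(n\cdot f)y$, and choose $\mathcal B$ so that its span contains all entries of $e,f,x,y$. Consider any system of $n\times n$ matrix units, with bad set $N$. Call a matrix *small* if it is $\preceq\kappa\cdot N$ for a constant $\kappa$ depending only on $n$ and the sizes of $e,f,x,y$.

Let $u$ be one of these four matrices, and put $u_1=P_{11}uP_{11}$. The matrices $uP_{ab}-P_{ab}u$ and $1-\sum_aP_{aa}$ are unchanged by right multiplication by $N$, so they are small. Hence $u-\sum_aP_{a1}uP_{1a}$ is small. Also, each of $\sum_aP_{a1}uP_{1a}$ and $n\cdot u_1$ is $\preceq$ the other. In the same way, $n\cdot e_1-x_1(n\cdot f_1)y_1$ is small. Thus, for a suitable constant $\kappa$,
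$$e\preceq n\cdot e_1\oplus\kappa\cdot N\preceq n\cdot f_1\oplus2\kappa\cdot N\preceq f\oplus3\kappa\cdot N .$$
By Proposition 3.5 and Corollary 2.6, we can choose the system so that $3\kappa N\precsim V$. This proves the claim.

Now let $e,f$ be idempotents with $(m+1)\cdot e\preceq m\cdot f$. We may assume $f\neq0$. Lemma 4.1 gives a nonempty clopen $V_0\preceq f$. An orbit meets $V_0$ in at least $m+1$ points, so $(m+1)V\precsim V_0$ for some nonempty clopen $V$. Hence $f$ is equivalent to $f'\oplus V$ for an idempotent $f'$ with $m\c\cdot V\preceq f'$. Then
$$(m+1)\cdot e\preceq m\cdot f'\oplus m\cdot V\preceq(m+1)\cdot f',$$
and the claim gives $e\preceq f'\oplus V\preceq f$. ∎

**4.3. Proposition.** *$C^*(G)\cong C^*(G)\otimes\mathcal Z$.*

**Proof:** We use the following theorem of Hirshberg and Orovitz [20, Theorem 4.1]. Let $A\neq\mathbb C$ be a simple, separable, unital, nuclear C\*-algebra. Suppose that for every $n$, every nonzero positive $a\in A$ and every finite subset of $A$, there are completely positive contractive order zero maps $\varphi:M_n(\mathbb C)\to A$ that commute with the subset to any prescribed accuracy and have $1-\varphi(1)$ Cuntz below $a$. Then $A$ is $\mathcal Z$-stable.

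By density, we may take the finite subset to be $\mathcal B$. By Lemma 4.1, we may take $a=V$ to be a nonempty clopen set. Fix an integer $L\geq 1$, and take a system of matrix units as in Proposition 3.5, with $\eta$ to be chosen below. Measuring distances along neighbours, define the locally constant function
$$h(x)=\tfrac1L\min\{L,\operatorname{dist}(x,N)\}.$$
It vanishes on $N$, and its values at neighbouring points differ by at most $1/L$.

A shortest path from $x\in P_{bb}$ to $N$ consists of good points, apart from its last point. So it stays in $P_{bb}$, and $P_{ab}$ carries it to a path from $P_{ab}\cdot x$ to $N$. It follows that $h$ commutes with every $P_{ab}$. Therefore $\varphi(e_{ab})=P_{ab}h$ defines a completely positive contractive order zero map.

Since $h$ is supported on good points, $BP_{ab}h=P_{ab}Bh$ for $B\in\mathcal B$. Thus
$$\|[B,\varphi(e_{ab})]\|=\|P_{ab}(Bh-hB)\|\le1/L .$$

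Finally, $1-\varphi(1)=1-h$ is supported on the clopen set $N_L=\{h<1\}$, and $\mu(N_L)\le(|\mathcal B|+1)^L\eta$ for all $\mu\in\mathcal M$. When $\eta$ is small, Corollary 2.6 gives $N_L\precsim V$. ∎

Here is the main result.

**4.4. Theorem.** *Let $G$ be a $k$-groupoid such that $A_K(G)$, or equivalently $C^*(G)$, is simple. Then exactly one of the following holds.*

*(i) $G^0$ is discrete. In this case $A_K(G)$ is the algebra of finitely supported $G^0\times G^0$ matrices over $K$, and $C^*(G)$ is the algebra of compact operators on $\ell^2(G^0)$.*

*(ii) $G^0$ has no isolated points and carries an invariant measure. In this case $A_K(G)$ and $C^*(G)$ are stably finite.*

*(iii) There is no invariant measure. In this case $A_K(G)$ and $C^*(G)$ are purely infinite simple.*

*The monoid $\mathcal V(A_K(G))$ is always almost unperforated, and $C^*(G)$ is $\mathcal Z$-stable in cases (ii) and (iii).*

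**Proof:** The groupoid is minimal and effective. If some unit is isolated, its orbit is open and invariant, hence is all of $G^0$. Effectiveness then makes the isotropy trivial, which gives (i). Counting measure is invariant in this case, so the three cases are exclusive, and $\mathcal V(A_K(G))=\mathbb N$.

From now on assume there are no isolated points. For a nonempty compact open $U\subseteq G^0$, the algebras of $G|_U$ are full corners of those of $G$. The monoid $\mathcal V$ is a Morita invariant, and so is $\mathcal Z$-stability [33]. The last sentence of the theorem therefore follows from Propositions 4.2 and 4.3.

Suppose that $\mu$ is an invariant measure. By minimality, $0<\mu(U)<\infty$. Integrating $\mathbb E$ against $\mu$ gives a faithful trace on the simple unital algebra $C^*(G|_U)$, so $C^*(G)$ is stably finite.

To treat $A_K(G)$, let $\mathcal B_t$ be finite symmetric sets increasing to the set of all bisections of constant degree in $G|_U$. Lemma 3.3 gives finite sets $F_t\subseteq U$ whose boundaries relative to $\mathcal B_t$ have size less than $|F_t|/t$. The algebra $A_K(G|_U)$ acts on the vector space with basis $U$. Compressing this action to $F_t$ is multiplicative on the span of $\mathcal B_t$, up to errors of rank less than $|F_t|/t$. We obtain a unital homomorphism
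$$A_K(G|_U)\longrightarrow\prod_tM_{|F_t|}(K)\Big/\big\{(u_t):\operatorname{rank}(u_t)/|F_t|\to0\big\},$$
which is injective by simplicity. The target is stably finite, because $\operatorname{rank}(1-uv)=\operatorname{rank}(1-vu)$ for square matrices. Every matrix over $A_K(G)$ has its entries in some such corner. This proves (ii).

Now suppose there is no invariant measure. By Corollary 2.6, $2V\precsim V$ and $U\precsim V$ for all nonempty compact open $U,V$. The first relation shows that every such $V$ is an infinite idempotent. Given $a\ne0$ and $b$ in $A_K(G)$, choose $U$ with $Ub=b$, and choose $V$ as in Lemma 4.1. Then
$$b\preceq U\preceq V\preceq a ,$$
so $A_K(G)$ is purely infinite simple. By Lemma 4.1, every nonzero hereditary subalgebra of $C^*(G)$ contains a projection equivalent to some such $V$. So $C^*(G)$ is purely infinite, which proves (iii). ∎

By Examples 1.2, the theorem applies to every finitely aligned $k$-graph. For row-finite graphs without sources it gives a criterion in terms of the graph alone.

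Such a graph is **cofinal** if every vertex is the range of a path whose source lies on any prescribed infinite path. It is **aperiodic** if every vertex is the range of an infinite path whose shifts are all distinct. These conditions say that $G_\Lambda$ is minimal and effective, respectively [9, 22]. A **graph trace** is a function $g:\Lambda^0\to[0,\infty)$ with
$$g(v)=\sum_{r(\lambda)=v,\ d(\lambda)=p}g(s(\lambda))\qquad\text{for all }v\in\Lambda^0,\ p\in\mathbb N^k .$$

**4.5. Corollary.** *For a row-finite $k$-graph $\Lambda$ without sources, the following are equivalent.*

*(i) $\mathrm{KP}_K(\Lambda)$ is purely infinite simple.*

*(ii) $C^*(\Lambda)$ is purely infinite simple.*

*(iii) $\mathrm{KP}_K(\Lambda)$ is simple and not stably finite.*

*(iv) $\Lambda$ is cofinal and aperiodic, and has no nonzero graph trace.*

*In particular, (i) does not depend on $K$.*

**Proof:** Let $Z(\lambda)$ be the set of infinite paths that begin with $\lambda$. The formula $\mu(Z(\lambda))=g(s(\lambda))$ is a bijection between invariant measures and nonzero graph traces. Now apply Theorem 4.4. ∎

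**4.6. Corollary.** *Every simple C\*-algebra of a finitely aligned higher-rank graph has nuclear dimension at most one. Two such algebras that are unital and infinite-dimensional are isomorphic if and only if their Elliott invariants are isomorphic.*

**Proof:** These algebras are separable and nuclear, and they satisfy the Universal Coefficient Theorem [34]. By Theorem 4.4 they are elementary or $\mathcal Z$-stable. A simple, separable, unital, nuclear, $\mathcal Z$-stable C\*-algebra has nuclear dimension at most one [12], and nuclear dimension is unchanged on passing to a full corner. Algebras with these properties that also satisfy the Universal Coefficient Theorem are classified by the Elliott invariant; see [11]. ∎

**4.7. Examples.** We recover two familiar cases, and then give one with no counterpart in rank one.

(i) The oriented line with $n$ vertices has a finite boundary path space. It falls under Theorem 4.4(i), and its algebra is $M_n(K)$.

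(ii) For one vertex with $n\ge2$ loops, a graph trace satisfies $g=ng$. So the Leavitt algebra $L(1,n)$ is purely infinite simple.

(iii) Let $\Lambda$ have vertex set $\mathbb N$ and morphisms $(v,\alpha,\beta)$, where $\alpha$ is a word in two letters and $\beta$ is a word in three letters. Such a morphism has degree $(|\alpha|,|\beta|)$, range $v$ and source $v+|\alpha|+|\beta|$, and composition concatenates the words. This $2$-graph is cofinal and aperiodic. A graph trace satisfies
$$g(v)=2g(v+1)=3g(v+1),$$
so it vanishes, and $\mathrm{KP}_K(\Lambda)$ is purely infinite simple.

Nevertheless $\Lambda$ has no cycles. Nor does it have a generalised cycle in the sense of [18], that is, distinct paths $\lambda,\lambda'$ with the same source and range and with $Z(\lambda)\subseteq Z(\lambda')$. Indeed, the inclusion forces $\lambda$ to extend $\lambda'$, while the common endpoints force them to have equal total length. So in higher rank, the cycle condition of [2] must be replaced by the trace condition of Corollary 4.5.
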